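\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pen}{pen}

\title{A short proof of the optimal exponential bound\\ for aggregation of density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Bellec's sharp oracle inequality in deviation for $Q$-aggregation of
density estimators with prior weights, and prove it in half a page without
auxiliary results. Once the objective is written in terms of the pairwise
distances within the dictionary, its first-order condition is already the
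required comparison with the oracle. A geometric series then controls the
noise. Neither strong convexity nor a concentration inequality is invoked. The
argument improves the constant, and we show that it yields the best possible one
when the series is summed exactly. We also give a direct proof of the matching
minimax lower bound.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f$ on a
measure space $(\mathcal X,\mu)$. Write $\|\cdot\|$ for the norm of $L^2(\mu)$,
and set $Pg=\int gf\,d\mu$ and $P_ng=\frac1n\sum_{i=1}^n g(X_i)$. The risk of a
function $g$ and its empirical version are
\[
R(g)=\|g\|^2-2Pg,\qquad R_n(g)=\|g\|^2-2P_ng .
\]
The density will always be bounded, so that $R(g)=\|g-f\|^2-\|f\|^2$.

In model selection type aggregation, one is given a deterministic dictionary
$f_1,\dots,f_M\in L^2(\mu)$ and prior weights $\pi_1,\dots,\pi_M$ that sum to
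one. One looks for an estimator $\hat f$ such that, for each $x>0$,
\begin{equation}\label{eq:oi}
R(\hat f)\le\min_{1\le j\le M}\Bigl(R(f_j)+\frac\beta n\log\frac1{\pi_j}\Bigr)
+\frac{\beta x}{n}
\end{equation}
holds with probability greater than $1-e^{-x}$. The main theorem of Bellec
\cite[Theorem~3.1]{B17} states that the $Q$-aggregate achieves this with
$\beta=4L+8L_0/3$ whenever $\|f\|_\infty\le L$ and
$\max_k\|f_k\|_\infty\le L_0$.

This paper gives a simpler proof of that theorem, together with two complements.
\begin{itemize}
\item Theorem~\ref{thm:main} establishes \eqref{eq:oi} for the same estimator,
under the same assumptions, for every $\beta\ge4L+4L_0/3$. The proof consists of
one identity, one derivative and one geometric series. It uses nothing from the
rest of the paper.
\item Proposition~\ref{prop:best} shows that the short route loses nothing. If
the geometric series is replaced by the exponential series that it bounds, the
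proof gives the smallest admissible $\beta$ for every $L$ and $L_0$.
\item Theorem~\ref{thm:lower} recovers the lower bound of
\cite[Theorem~3.2]{B17} from the Cauchy--Schwarz inequality.
\end{itemize}

These arguments relate to earlier work as follows.
\begin{itemize}
\item The $Q$-aggregate was developed for regression by Rigollet \cite{R12}, by
Dai, Rigollet and Zhang \cite{DRZ12} and by Lecu\'e and Rigollet \cite{LR14}.
Later work treats the Kullback--Leibler loss \cite{BDDF17}, local complexities
\cite{MVZ23} and universal rates \cite{HRW26}.
\item The plan of combining first-order optimality with an exponential moment
belongs to this literature. The shortest version that we know, and the closest
to ours, is Bellec's argument for the Gaussian sequence model
\cite[Sections~3 and~4]{B18}. We keep the plan and remove the intermediate
results used to carry it out.
\item The matrix of squared distances appears in \cite{LR14} as an offset in an
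empirical process. Here it serves to write the objective itself. Reading an
inequality off the optimality conditions of a quadratic form on the simplex is
an old device, familiar from Motzkin and Straus \cite{MS65}.
\item Our series estimate is the classical first step towards the inequalities
of Bennett and Bernstein \cite[Chapter~2]{BLM13}. The second moment method for
lower bounds is also classical \cite[Chapter~2]{T09}.
\end{itemize}

Section~\ref{sec:main} contains the oracle inequality and its entire proof. The
two complements are stated in Sections~\ref{sec:best} and~\ref{sec:lower} and
proved in Section~\ref{sec:proofs}. Section~\ref{sec:compare} compares our
argument with the earlier ones step by step.

\section{Exponential bounds for the $Q$-aggregate}

\subsection{From pairwise distances to a sharp oracle inequality}\label{sec:main}

Let $\Lambda^M$ be the set of probability vectors in $\R^M$, with vertices
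$e_1,\dots,e_M$. For $\theta\in\Lambda^M$ and $\beta>0$, put
\[
f_\theta=\sum_{k=1}^M\theta_kf_k,\qquad
\pen(\theta)=\sum_{k=1}^M\theta_k\|f_k-f_\theta\|^2,\qquad
c_k=\frac\beta n\log\frac1{\pi_k}.
\]
The $Q$-aggregate is $f_{\hat\theta}$, where $\hat\theta$ is any measurable
minimizer over $\Lambda^M$ of
\[
H_n(\theta)=R_n(f_\theta)+\tfrac12\pen(\theta)+c^\top\theta .
\]
An index with $\pi_k=0$ has infinite cost and can be deleted, so we assume that
all the weights are positive.

\begin{thm}\label{thm:main}
Suppose that $\|f\|_\infty\le L$, $\max_k\|f_k\|_\infty\le L_0$ and
$\beta\ge4L+4L_0/3$. Then
\[
\Delta=R(f_{\hat\theta})-\min_{1\le j\le M}
\Bigl(R(f_j)+\frac\beta n\log\frac1{\pi_j}\Bigr)
\qquad\text{satisfies}\qquad \E\, e^{n\Delta/\beta}\le1 .
\]
In particular, for each $x>0$, the estimator $\hat f=f_{\hat\theta}$ satisfies
\eqref{eq:oi} with probability greater than $1-e^{-x}$.
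\end{thm}

\begin{proof}
Fix a non-random index $j$ that attains the minimum. Let
$D_{kl}=\frac12\|f_k-f_l\|^2$ and $r_k=R_n(f_k)+c_k$. For $\theta\in\Lambda^M$,
\begin{equation}\label{eq:var}
\pen(\theta)=\theta^\top D\theta=\sum_k\theta_kR_n(f_k)-R_n(f_\theta),
\end{equation}
since all three expressions expand to
$\sum_k\theta_k\|f_k\|^2-\|f_\theta\|^2$. Hence
$H_n(\theta)=r^\top\theta-\frac12\theta^\top D\theta$ on $\Lambda^M$. Moving from
$\hat\theta$ towards $e_j$ cannot decrease $H_n$, so
$\hat\theta^\top(r-D\hat\theta)\le(r-D\hat\theta)_j$. By \eqref{eq:var}, this
reads
\begin{equation}\label{eq:foc}
R_n(f_{\hat\theta})+c^\top\hat\theta\le R_n(f_j)+c_j-\sum_k\hat\theta_kD_{jk}.
\end{equation}
Put $Z_k=2(P_n-P)(f_k-f_j)-D_{jk}$. Since $R=R_n+2(P_n-P)$, inequality
\eqref{eq:foc} gives $\Delta\le\sum_k\hat\theta_k(Z_k-c_k)\le\max_k(Z_k-c_k)$.
Therefore
\begin{equation}\label{eq:dom}
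e^{n\Delta/\beta}\le\sum_k\pi_k\,e^{nZ_k/\beta}.
\end{equation}

Fix $k$ and let $u=2(f_k-f_j)/\beta$, so that
$|u|/3\le4L_0/(3\beta)\le1-4L/\beta$. As $(m+2)!\ge2\cdot3^m$,
\begin{equation}\label{eq:series}
e^u-1-u\le\frac{u^2}2\sum_{m\ge0}\Bigl(1-\frac{4L}\beta\Bigr)^m
=\frac{\beta u^2}{8L}.
\end{equation}
Because $Pu^2\le L\|u\|^2=8LD_{jk}/\beta^2$, we get
$Pe^u\le1+Pu+D_{jk}/\beta\le e^{Pu+D_{jk}/\beta}$. By independence,
\[
\E\, e^{nZ_k/\beta}=\bigl(e^{-Pu-D_{jk}/\beta}\,Pe^u\bigr)^n\le1 ,
\]
and \eqref{eq:dom} yields $\E\, e^{n\Delta/\beta}\le1$. Finally,
$\Prob(\Delta>\beta x/n)<e^{-x}$, for otherwise this expectation would exceed
one.
\end{proof}

The case $\beta=4L+8L_0/3$ is \cite[Theorem~3.1]{B17}. For the uniform prior,
$c^\top\theta$ is constant on $\Lambda^M$, so $\hat\theta$ can be computed
without knowing $L$ or $L_0$. This gives the adaptive bound of
\cite[Corollary~3.1]{B17}.

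\begin{remark}[The coefficient $1/2$]
By \eqref{eq:var}, the penalized empirical risk $R_n(f_\theta)+c^\top\theta$
equals $r^\top\theta-\theta^\top D\theta$. The objective $H_n$ is the same
polynomial with its quadratic part halved. The operator $\theta^\top\nabla$
fixes linear forms and doubles quadratic forms, so it restores the missing half.
This is why the empirical risk of the aggregate appears directly on the left of
\eqref{eq:foc}.
\end{remark}

\subsection{The best constant}\label{sec:best}

The assumption on $\beta$ was needed only for \eqref{eq:series}. The function
$\psi(b)=(e^b-1-b)/b$ increases from $0$ to $\infty$ on $(0,\infty)$. Thus, for
$L,L_0>0$, there is a unique $\beta^*>0$ such that
\[
\psi\Bigl(\frac{4L_0}{\beta^*}\Bigr)=\frac{L_0}{2L}.
\]

\begin{prop}\label{prop:best}
Let $L,L_0,\beta>0$.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} remains true under the condition
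$\beta\ge\beta^*$.
\item[(ii)] Let $\mu$ be the Lebesgue measure on $\R$, $M=2$ and
$\pi_1=\pi_2=1/2$. Suppose that $f_{\hat\theta}$ satisfies \eqref{eq:oi} with
probability at least $1-e^{-x}$ for all $n\ge1$ and $x>0$, all densities bounded
by $L$ and all dictionaries bounded by $L_0$. Then $\beta\ge\beta^*$.
\end{enumerate}
\end{prop}

The expansion $\psi(b)=b/2+b^2/6+O(b^3)$ gives
$\beta^*=4L+4L_0/3+O(L_0^2/L)$ as $L_0/L\to0$. Hence neither coefficient in
Theorem~\ref{thm:main} can be lowered while the other is kept. The example
behind (ii) uses dictionary functions that are not densities, as the theorem
permits.

\subsection{The minimax lower bound}\label{sec:lower}

When $L_0=L$ and the prior is uniform, no estimator improves on
Theorem~\ref{thm:main} except in the numerical constants. The next statement is
\cite[Theorem~3.2]{B17}, with the probability $e^{-x}/24$ raised to $e^{-x}/4$.

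\begin{thm}\label{thm:lower}
Let $\mu$ be the Lebesgue measure on $\R^d$, $d\ge1$. Let $L>0$, $M\ge2$,
$n\ge1$ and $x\ge0$, and suppose that $\rho=(x+\log M)/n<3$. There is a
dictionary $f_1,\dots,f_M$, bounded by $L$, with the following property. For
every estimator $\hat T$, some density $f$ bounded by $L$ satisfies
\[
\Prob_f\Bigl(\|\hat T-f\|^2-\min_{1\le k\le M}\|f_k-f\|^2>\frac{L\rho}{24}\Bigr)
\ge\frac{e^{-x}}4 ,
\]
where $\Prob_f$ is the law of a sample of size $n$ from $f$.
\end{thm}

\subsection{Differences and similarities with earlier proofs}\label{sec:compare}

\subsubsection*{The deterministic step}
Inequality \eqref{eq:foc} is also reached in \cite{B17}, in two stages. First, a
Taylor expansion involving the Gram matrix shows that $H_n$ is strongly convex,
which produces the remainder $\frac12\|f_{\hat\theta}-f_j\|^2$ (Proposition~3.1
there). This remainder is quadratic in $\hat\theta$. A bias--variance
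decomposition around $f_j$ then merges it with the penalty to obtain a linear
expression (Proposition~5.1 there). In \cite[Section~4]{B18}, the two stages are
condensed into an identity, (4.2) there, which rests on the same merging, (4.4)
there.

When the objective is written as $r^\top\theta-\frac12\theta^\top D\theta$, the
remainder never arises. The linear expression that is needed is the $j$th
partial derivative. The only algebra left is the variance formula
\eqref{eq:var}, which involves neither the minimizer nor the oracle. Even the
convexity of $H_n$ is not used.

\subsubsection*{The stochastic step}
The proof in \cite{B17} quotes Bernstein's inequality in its square-root form
(Proposition~5.2 there). That inequality comes from bounding a Laplace transform
over a range of parameters, optimizing the parameter and inverting the resulting
exponent. The square root is then linearized again, and the bound is applied at
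a different level for each index (Proposition~5.3 there). In \cite[Proposition~1]{LR14}
the square root is avoided by quoting the Laplace transform version of
Bernstein's inequality.

Only the single parameter value $1/\beta$ matters, and at that value
\eqref{eq:series} suffices. Expanding $e^u$ before centering also accounts for
the better constant, since centering first can double the sup-norm bound. Some
estimate of this kind has to remain: the proof of
Proposition~\ref{prop:best}(ii) recovers the exponential moment bound for
Bernoulli variables from the oracle inequality itself.

\subsubsection*{The lower bound}
We use the dictionary of \cite{B17} with a larger amplitude. The argument there
bounds Kullback--Leibler divergences by $\chi^2$ divergences and then quotes a
multiple testing lemma. Working with the second moment of the likelihood ratio
makes both steps unnecessary.

\section{Proofs of the complements}\label{sec:proofs}

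\subsection{The best constant}

\begin{proof}[Proof of Proposition~\ref{prop:best}]
(i) Let $b=4L_0/\beta$. If $\beta\ge\beta^*$, then $\psi(b)\le L_0/(2L)$. For
$|u|\le b$,
\[
e^u-1-u\le u^2\sum_{m\ge0}\frac{b^m}{(m+2)!}=\frac{\psi(b)}b\,u^2
\le\frac{\beta u^2}{8L}.
\]
This replaces \eqref{eq:series}, and the rest of the proof is unchanged.

(ii) We keep the notation of the proof of Theorem~\ref{thm:main}. Consider a
dictionary with $s=R(f_2)-R(f_1)>0$, so that $j=1$. For $t\in[0,1]$,
\[
H_n\bigl((1-t)e_1+te_2\bigr)-H_n(e_2)=(1-t)(r_1-r_2-tD_{12})\ge(1-t)(Z_2-s).
\]
If $Z_2>s$, it follows that $\hat\theta=e_2$ and
$R(f_{\hat\theta})-R(f_1)=s$. The hypothesis gives
$\Prob(R(f_{\hat\theta})-R(f_1)>y)\le2e^{-ny/\beta}$ for every $y>0$. Letting
$y\uparrow s$, we obtain
\begin{equation}\label{eq:tail}
\Prob(Z_2>s)\le2e^{-ns/\beta}.
\end{equation}

We now build dictionaries in which $s$ can be prescribed with almost no effect
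on $Z_2$. Fix $p\in(0,1)$ and $s>0$, let $a=s+4L_0p$, and take $T>a/L_0^2$. With
$A=[0,p/L]$ and $B=[-T,0)$, define
\[
f=L\one_{[0,1/L]},\qquad
f_1=-L_0\one_A+\sqrt{L_0^2-a/T}\;\one_B,\qquad
f_2=L_0\one_A+L_0\one_B .
\]
Then $R(f_2)-R(f_1)=a-4L_0p=s$ and $D_{12}=2L_0^2p/L+\eta_T$, where
$0\le\eta_T\le a^2/(2TL_0^2)$. Almost surely no observation falls in $B$, so
$Z_2=\bar Y-\eta_T$, where $\bar Y$ is the average of
\[
Y_i=4L_0\bigl(\one_A(X_i)-p\bigr)-2L_0^2p/L,\qquad i=1,\dots,n .
\]
The law of $Y_i$ does not depend on $s$, $T$ or $n$. Letting $T\to\infty$ in
\eqref{eq:tail} gives $\Prob(\bar Y>s)\le2e^{-ns/\beta}$ for all $s>0$ and
$n\ge1$. For any $\beta'>\beta$, it follows that
\[
\bigl(\E\,e^{Y_1/\beta'}\bigr)^n=\E\,e^{n\bar Y/\beta'}
\le1+\int_0^\infty e^y\,\Prob(n\bar Y>\beta'y)\,dy
\le1+\frac{2\beta}{\beta'-\beta}.
\]
As $n$ is arbitrary, $\E\,e^{Y_1/\beta'}\le1$. With $b=4L_0/\beta'$, this means
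\[
1+p(e^b-1)\le\exp\Bigl(pb\Bigl(1+\frac{L_0}{2L}\Bigr)\Bigr).
\]
Subtract one, divide by $p$ and let $p\to0$. The result is
$\psi(b)\le L_0/(2L)$, that is, $\beta'\ge\beta^*$. Now let
$\beta'\downarrow\beta$.
\end{proof}

\subsection{The minimax lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f_1$ be the uniform density on $[0,2/L)\times[0,1]^{d-1}$, where it equals
$L/2$. Put $\varepsilon_k(y)=(-1)^{\lfloor2^{k-1}Ly_1\rfloor}$. These signs
encode the binary digits of $Ly_1/2$, so under $f_1$ they are independent and
centered. Let $\gamma=\min(1,\sqrt\rho)$ and
\[
f_k=(1+\gamma\varepsilon_k)f_1,\qquad k=2,\dots,M .
\]
All the $f_k$ are densities bounded by $L$. Since $0<\rho<3$, we have
$\|f_k-f_l\|^2\ge L\gamma^2/2>L\rho/6$ for $k\ne l$. By the triangle inequality,
the events $A_k=\{\|\hat T-f_k\|^2\le L\rho/24\}$ are disjoint. Write
$\Prob_k=\Prob_{f_k}$. When $f=f_k$, the minimum over the dictionary is zero, so
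it suffices to find $k$ with $\Prob_k(A_k^c)\ge e^{-x}/4$.

If $k=1$ fails, then disjointness provides $k\ge2$ with
$\Prob_1(A_k)\le e^{-x}/(4(M-1))$. The likelihood ratio
$d\Prob_k/d\Prob_1=\prod_{i=1}^n(1+\gamma\varepsilon_k(X_i))$ has second moment
$(1+\gamma^2)^n\le e^{n\rho}=Me^x$ under $\Prob_1$. By the Cauchy--Schwarz
inequality,
\[
\Prob_k(A_k)^2\le Me^x\,\Prob_1(A_k)\le\frac{M}{4(M-1)}\le\frac12 .
\]
Hence $\Prob_k(A_k^c)\ge1-1/\sqrt2>1/4\ge e^{-x}/4$.
\end{proof}

\end{document}
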